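\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\WA}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\spn}{\mathfrak{sp}_{2n}}
\newcommand{\glr}{\mathfrak{gl}_r}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{The Cyclic Cocycle of the Weyl Algebra as a Gaussian Trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Willwacher's two theorems on the
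Weyl algebra: the Feigin--Felder--Shoikhet cocycle extends to a non-trivial
$\spn$-basic cyclic cocycle, and the value of this cocycle at $1$ represents
the class $\hat A\,Ch$. We show that the cocycle is given by the JLO formula
for a formal Gaussian trace. The first theorem then follows from the Leibniz
rule, and the second from one Chern--Weil transgression.
\end{abstract}

\maketitle

\section{Introduction and Notations}

Let $\WA_{2n}$ be the space of complex polynomials in
$y_1=p_1,\ y_2=q_1,\ \dots,\ y_{2n}=q_n$, equipped with the Moyal product,
so that $[p_j,q_j]=1$. We fix $r\geq 1$ and work with the algebra
$\WA^r_{2n}$ of $r\times r$ matrices over $\WA_{2n}$. Seen as a Lie algebra
it is denoted by $\g$. It contains $\h=\spn\oplus\glr$, where $\spn$ consists
of the homogeneous quadratic polynomials and $\glr$ of the constant matrices.

Feigin, Felder and Shoikhet (FFS) \cite{FFS} wrote down a Hochschild
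$2n$-cochain $\tau_{2n}$ of this algebra, see \eqref{eq:ffs} below. Put
\[
\iota_\omega=\sum_{j=1}^n\iota_{p_j}\iota_{q_j},\qquad
\tau_{2k}=\frac{(-\iota_\omega)^{n-k}}{(n-k)!}\,\tau_{2n}\quad(0\le k\le n),
\qquad \tau_{2n+2}=0 .
\]
The interior products $\iota_a$, the Hochschild differential $b$ and the
Connes differential $B$ are recalled in Appendix \ref{app:std}. We prove the
two main results of Willwacher \cite[Theorems 2 and 3]{W}. The first is:

\begin{thm}\label{thm:cocycle}
We have $b\tau_{2k}=B\tau_{2k+2}$ for $0\le k\le n$. For every
$\C[u]$-module $W$ and every nonzero $w\in W$, the cochain
\[
\tau_w=e^{-u\iota_\omega}\tau_{2n}\otimes w
\]
is a cocycle for $b-uB$ and is not a coboundary. Moreover $\iota_a\tau_w=0$
for all $a\in\h$. The same holds for $e^{u\iota_\omega}\tau_{2n}\otimes w$
and the differential $b+uB$.
\end{thm}

The second, whose notation is explained in Section \ref{sec:lie}, is the
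local form of the algebraic index theorem.

\begin{thm}\label{thm:index}
For $0\le k\le n$,
\[
[ev_1(\tau_{2k})]=(-1)^k[\hat A\,Ch]_{2k}\in H^{2k}(\g,\h).
\]
\end{thm}

\begin{rem}
In \cite{W} the exponent $-u\iota_\omega$ is paired with the differential
$b+uB$. With the definitions given there, which are also ours, one of these
two signs must be reversed: for $n=r=1$ one finds
$b\tau_0(p,q)=B\tau_2(p,q)=1$. The relation appears with our sign in
\cite[Appendix E]{W}. In \cite{PPT} the sign is absorbed into a factor
$(-1)^k$ in $\tau_{2k}$.
\end{rem}

Both theorems were found independently by Pflaum, Posthuma and Tang
\cite{PPT}. They extend the top degree case treated in \cite{FFS}, which
goes back to Feigin and Tsygan \cite{FT}. In \cite{FFS,PPT,W} the cocycle is
studied through Stokes' theorem and rearrangements of configuration space
integrals. Its class is identified with the help of structural results on the
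cohomology of $\g$. For instance, both proofs of Theorem \ref{thm:index} in
\cite{W} need the injectivity of the restriction from $H^{2k}(\g,\h)$ to a
subalgebra of first order operators. A later approach, due to Grady, Li and
Li \cite{GLL} and to Gui, Li and Xu \cite{GLX}, uses
Batalin--Vilkovisky quantization. In \cite{GLX} the Gauss--Manin connection
reduces the index theorem to a sum of one-loop Feynman diagrams.

The proof below needs no computation of Lie algebra cohomology, no
Gauss--Manin connection and no sum over graphs. It also does not assume that
$\tau_{2n}$ is a cocycle. We adjoin $2n$ even and $2n$ odd variables to the
Weyl algebra and define a trace by a formal Gaussian integral. The
$\tau_{2k}$ turn out to be the components of the associated
Jaffe--Lesniewski--Osterwalder (JLO) cocycle. Consequently the two sides of
Theorem \ref{thm:index} are the Chern character forms of two
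superconnections, and we join these by a straight line.

\begin{rem}
The formal tools are borrowed. Lemma \ref{lem:simplex} and Proposition
\ref{prop:bB} are the usual JLO calculus \cite{JLO,GS}; see \cite{G} for
algebras with a curved derivation. The transgression formula is Quillen's
\cite{Q}, and Lemma \ref{lem:mehler} is a variant of Mehler's formula. As in
\cite{GLL,GLX}, the problem is deformed to a quadratic one. That the
$\tau_{2k}$ resemble a JLO cocycle was remarked in \cite[Section 2.2]{PPT}.
Perrot \cite{P} used an algebraic JLO formula, with a Gaussian trace on a
bimodule generated by a formal heat operator, to compute the Radul cocycle
of pseudodifferential symbols. Our bimodule $\M$ follows the same pattern.
A related Gaussian is used by Sharapov and Skvortsov \cite{SS} to derive the
Hochschild cocycle. What we add is the particular trace and superconnection
that produce exactly the $\tau_{2k}$, and the resulting proofs.
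\end{rem}

\subsection{Structure of the paper}
Section \ref{sec:ffs} constructs the trace and rewrites the FFS formula in
terms of it. Theorem \ref{thm:cocycle} is proved in Section \ref{sec:cyclic}
and Theorem \ref{thm:index} in Section \ref{sec:classes}. Conventions are
collected in Appendix \ref{app:std}.

\section{The FFS formula as a trace}\label{sec:ffs}

\subsection{The formula}
Juxtaposition denotes the Moyal product, and a dot denotes the commutative
product. For linear forms $\xi,\eta$ in the $y_i$ with indeterminate
coefficients, $e^\xi$ is the same for both products, and
\begin{equation}\label{eq:moyal}
e^\xi e^\eta=e^{\frac12[\xi,\eta]}e^{\xi+\eta}.
\end{equation}
A cochain is determined by its values on the generating series
$a_j=e^{\xi_j}M_j$, where $\xi_j=\sum_i\xi_{ji}y_i$ and $M_j\in\glr$. Let
$\Delta_m=\{0=s_0\le s_1\le\dots\le s_m\le 1\}$, with the measure
$ds_1\cdots ds_m$. The FFS cochain is
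\begin{multline}\label{eq:ffs}
\tau_{2n}(a_0,\dots,a_{2n})=\tr(M_0\cdots M_{2n})\,
\det(\xi_{ji})_{1\le i,j\le 2n}\\
\times\int_{\Delta_{2n}}\exp\sum_{0\le i<j\le 2n}
\big(\tfrac12+s_i-s_j\big)[\xi_i,\xi_j].
\end{multline}
This is the composition $\mu_{2n}\circ S_{2n}\circ\pi_{2n}$ of
\cite[Section 2.2]{W}, multiplied by the matrix trace. Indeed, on
exponentials the operators $\pi_{2n}$ and $\alpha_{ij}$ used there act by
$\det(\xi_{ji})$ and $[\xi_i,\xi_j]$, and $\mu_{2n}$ sets $y=0$.

\subsection{Some definitions}
Adjoin to $\WA^r_{2n}$ even variables $\lambda_1,\dots,\lambda_{2n}$ and odd
variables $\psi_1,\dots,\psi_{2n}$, all graded central. Call the resulting
algebra $\E$. Exponentials are taken in the completion $\hat\E$, in which
power series in $\lambda$ are allowed. All commutators are graded.

Let $\delta=\sum_i\lambda_i\,\p/\p\psi_i$, an odd derivation of square zero.
Define
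\[
\Psi=\sum_i\psi_iy_i,\qquad L=\delta\Psi=\sum_i\lambda_iy_i,\qquad
\sigma=\Psi^2=\sum_{j=1}^n\psi_{2j-1}\psi_{2j}.
\]
The superconnection $\nabla=\delta+[\Psi,\cdot\,]$ has curvature
$H=\delta\Psi+\Psi^2=L+\sigma$. This means that
\[
\nabla^2=[H,\cdot\,],\qquad \nabla H=0.
\]
For $a\in\WA^r_{2n}$ we have $\nabla a=\sum_i\psi_i[y_i,a]$. In particular
\begin{equation}\label{eq:nablapq}
\nabla p_j=-\psi_{2j},\qquad\nabla q_j=\psi_{2j-1},\qquad
\nabla p_j\,\nabla q_j=\psi_{2j-1}\psi_{2j}.
\end{equation}

The derivation $[H,\cdot\,]=[L,\cdot\,]$ lowers the degree in $y$. So for
$x\in\E$, the element $x(s)=e^{sH}xe^{-sH}$ is a polynomial in $s$ with
coefficients in $\E$. Hence the spaces $\M_s=\E e^{sH}$ satisfy
$\M_s\M_t\subset\M_{s+t}$. In particular $\M=\M_1$ is an $\E$-bimodule.

\subsection{The trace}
By \eqref{eq:moyal}, $fe^L=\tilde f\cdot e^L$, where $\tilde f$ is obtained
from $f\in\E$ by the substitution $y_i\mapsto y_i+\frac12[y_i,L]$. Also
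$e^\sigma$ is a unit of $\E$. Thus $\M$ consists of the series $f\cdot e^L$
with $f\in\E$, and it is stable under $\p_{y_i}$, $\p_{\lambda_i}$ and
$\delta$. Let $f_{\rm top}$ be the coefficient of $\psi_1\cdots\psi_{2n}$ in
$f$. We define $\Tr:\M\to\C$ by
\[
\Tr(f\cdot e^L)=
\tr\Big(e^{-\sum_i\p_{\lambda_i}\p_{y_i}}f_{\rm top}\Big)\Big|_{\lambda=y=0}.
\]
In other words, if $f_{\rm top}=g(\lambda)h(y)M$, then the trace is
$\tr(M)\,\big(g(-\p_y)h\big)(0)$. It should be thought of as the Gaussian
integral $\int\tr(f)\cdot e^{\sum\lambda_iy_i}\,d\lambda\,dy\,d\psi$. Since
$\sigma^n/n!=\psi_1\cdots\psi_{2n}$, we have $\Tr e^H=r$.

\begin{lemma}\label{lem:trace}
The following holds:
\begin{enumerate}
\item[(a)] $\Tr$ vanishes on $\p_{y_i}\M$, $\p_{\lambda_i}\M$ and $\delta\M$.
\item[(b)] $\Tr[z,z']=0$ for $z\in\M_s$ and $z'\in\M_{1-s}$.
\end{enumerate}
In particular $\Tr$ vanishes on $\nabla\M$.
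\end{lemma}

\begin{proof}
We have $\p_{y_i}(f\cdot e^L)=(\p_{y_i}f+\lambda_if)\cdot e^L$. The two terms
have opposite traces, because $\Tr$ replaces $\lambda_i$ by $-\p_{y_i}$. The
definition is symmetric in $\lambda$ and $y$, so the same holds for
$\p_{\lambda_i}$. The image of $\delta$ has no terms of top degree in $\psi$.
This proves (a).

For $s=0$ it is enough to check (b) when $z$ is one of the generators of
$\E$. The $\lambda_i$ and $\psi_i$ are central. Commutators with constant
matrices are killed by $\tr$. The operators $[p_j,\cdot\,]=\p_{q_j}$ and
$[q_j,\cdot\,]=-\p_{p_j}$ are covered by (a).

For general $s$, write $z=xe^{sH}$ with $x\in\E$. By the case $s=0$,
\[
\Tr(zz')=\pm\Tr(e^{sH}z'x)=\pm\Tr\big(e^{sH}(z'z)e^{-sH}\big)=\pm\Tr(z'z),
\]
where $\pm$ is the Koszul sign. The last step holds because $[H,\cdot\,]$ is
locally nilpotent on $\M$, so that conjugation by $e^{sH}$ changes $z'z$ by
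finitely many commutators with $H$.
\end{proof}

\subsection{The JLO cochains}
For $x_0,\dots,x_m\in\E$ put $t_j=s_{j+1}-s_j$, with $s_{m+1}=1$, and
\begin{align*}
\la x_0,\dots,x_m\ra
&=\int_{\Delta_m}x_0e^{t_0H}x_1e^{t_1H}\cdots x_me^{t_mH}\\
&=\int_{\Delta_m}x_0(s_0)\cdots x_m(s_m)\,e^H\ \in\M .
\end{align*}
The second line shows that only polynomials are being integrated. By Lemma
\ref{lem:trace}(b), $\Tr\la x_0,\dots,x_m\ra$ is invariant under cyclic
permutations, up to the Koszul sign.

\begin{lemma}\label{lem:simplex}
The following holds, where in \eqref{eq:insy} the $x_j$ are assumed to be
independent of $\lambda$:
\begin{align}
\sum_{j=0}^m\la x_0,\dots,x_j,1,x_{j+1},\dots,x_m\ra
&=\la x_0,\dots,x_m\ra,\label{eq:ins1}\\
\sum_{j=0}^m\la x_0,\dots,x_j,y_i,x_{j+1},\dots,x_m\ra
&=\p_{\lambda_i}\la x_0,\dots,x_m\ra.\label{eq:insy}
\end{align}
Furthermore, for $1\le j\le m$,
\begin{equation}\label{eq:H}
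\la\dots,[H,x_j],\dots\ra=\la\dots,x_jx_{j+1},\dots\ra
-\la\dots,x_{j-1}x_j,\dots\ra .
\end{equation}
For $j=m$ the first term on the right is to be read as
$\la x_0,\dots,x_{m-1}\ra\,x_m$.
\end{lemma}

\begin{proof}
The $j$-th insertion in \eqref{eq:ins1} multiplies the integrand by $t_j$,
and $\sum t_j=1$. Equation \eqref{eq:insy} is the Leibniz rule together with
Duhamel's formula $\p_{\lambda_i}e^{tH}=\int_0^te^{sH}y_ie^{(t-s)H}ds$. For
\eqref{eq:H}, integrate $[H,x_j](s_j)=\frac{d}{ds_j}x_j(s_j)$ from $s_{j-1}$
to $s_{j+1}$.
\end{proof}

For $a_0,\dots,a_m\in\WA^r_{2n}$ define
\[
I_m(a_0,\dots,a_m)=\la a_0,\nabla a_1,\dots,\nabla a_m\ra,\qquad
J_m=\Tr I_m .
\]
These cochains are normalized, as $\nabla1=0$. The value of $I_m$ is
$e^\sigma$ times an element of degree $m$ in $\psi$. Hence $J_m=0$ unless $m$
is even and at most $2n$.

\begin{prop}\label{prop:ffs}
$J_{2n}=\tau_{2n}$.
\end{prop}

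\begin{proof}
Take $a_j=e^{\xi_j}M_j$ and put $\xi=\xi_0+\dots+\xi_{2n}$. Then
$\nabla a_j=(\nabla\xi_j)a_j$ and $a_j(s)=e^{s[L,\xi_j]}a_j$. By
\eqref{eq:nablapq},
\[
\nabla\xi_1\cdots\nabla\xi_{2n}=\det(\xi_{ji})\,\psi_1\cdots\psi_{2n},
\]
so that $e^\sigma$ may be replaced by $1$. By \eqref{eq:moyal}, the remaining
factors in the integrand of $I_{2n}$ multiply to
\[
M_0\cdots M_{2n}\,
\exp\Big(\sum_js_j[L,\xi_j]+\frac12\sum_{i<j}[\xi_i,\xi_j]
+\frac12[\xi,L]\Big)\;e^\xi\cdot e^L .
\]
Since $\big(g(-\p_y)e^\xi\big)(0)=g(-\xi)$, taking the trace replaces $L$ by
$-\xi$ in the first exponential. Now $[\xi,\xi]=0$ and
$-\sum_js_j[\xi,\xi_j]=\sum_{i<j}(s_i-s_j)[\xi_i,\xi_j]$. This gives
\eqref{eq:ffs}.
\end{proof}

\section{The cyclic case}\label{sec:cyclic}

\subsection{Interior products}
For $a\in\h$ we can write
\begin{equation}\label{eq:ell}
\nabla a=\sum_i\ell_i(a)\,y_i ,
\end{equation}
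where the $\ell_i(a)$ are linear forms in $\psi$, equal to zero for
$a\in\glr$.

\begin{prop}\label{prop:iota}
For $0\le k\le n$ we have $J_{2k}=\tau_{2k}$, and $\iota_aJ_{2k}=0$ for all
$a\in\h$.
\end{prop}

\begin{proof}
The sign $(-1)^j$ in the definition of $\iota_a$ is the sign needed to move a
linear form in $\psi$ past $\nabla a_1,\dots,\nabla a_j$. For $a\in\h$,
equations \eqref{eq:ell} and \eqref{eq:insy} therefore give
$\iota_aI_{m+1}=\sum_i\ell_i(a)\p_{\lambda_i}I_m$. This has trace zero by
Lemma \ref{lem:trace}(a).

If $a$ is $p_j$ or $q_j$, then $\nabla a$ is itself a linear form in $\psi$,
and \eqref{eq:ins1} gives $\iota_aI_{m+1}=(\nabla a)I_m$. Thus
$\iota_\omega I_{m+2}=\sum_j\nabla q_j\nabla p_j\,I_m=-\sigma I_m$. By
Proposition \ref{prop:ffs},
\[
\tau_{2k}=\Tr\Big(\frac{\sigma^{n-k}}{(n-k)!}\,I_{2k}\Big)=\Tr I_{2k}.
\]
For the second equality, note that $\sigma^{n-k}/(n-k)!$ is the only term of
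the factor $e^\sigma$ of $I_{2k}$ that contributes to $\Tr I_{2k}$.
\end{proof}

\subsection{The cocycle equation}

\begin{prop}\label{prop:bB}
$bJ_{m-1}=BJ_{m+1}$ for all $m\geq1$.
\end{prop}

\begin{proof}
Expand $\Tr\nabla I_m(a_0,\dots,a_m)=0$, using $\nabla H=0$ and
$\nabla^2=[H,\cdot\,]$:
\[
\Tr\la\nabla a_0,\dots,\nabla a_m\ra
=\sum_{j=1}^m(-1)^j\Tr\la a_0,\nabla a_1,\dots,[H,a_j],\dots,\nabla a_m\ra .
\]
By \eqref{eq:ins1} and cyclic invariance, the left hand side is
\[
\sum_{j=0}^m(-1)^{mj}\Tr\la1,\nabla a_j,\dots,\nabla a_m,\nabla a_0,\dots,
\nabla a_{j-1}\ra=BJ_{m+1}(a_0,\dots,a_m).
\]
On the right hand side apply \eqref{eq:H}. The second term for $j=1$ gives
$J_{m-1}(a_0a_1,a_2,\dots,a_m)$. For $1\le j<m$, the first term for $j$ and
the second term for $j+1$ add up to $(-1)^jJ_{m-1}(\dots,a_ja_{j+1},\dots)$,
because $a_j\nabla a_{j+1}+(\nabla a_j)a_{j+1}=\nabla(a_ja_{j+1})$. The first
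term for $j=m$ gives $(-1)^mJ_{m-1}(a_ma_0,a_1,\dots,a_{m-1})$. The total is
$bJ_{m-1}(a_0,\dots,a_m)$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:cocycle}}
We have $\tau_w=\sum_k\tau_{2k}\otimes u^{n-k}w$ and $J_{2n+2}=0$. So
Propositions \ref{prop:iota} and \ref{prop:bB} give
$b\tau_{2k}=B\tau_{2k+2}$, $(b-uB)\tau_w=0$ and $\iota_a\tau_w=0$.

For non-triviality we evaluate, as in \cite{FFS,W}, on the chain
\[
c=\sum_{\rho\in S_{2n}}\sgn(\rho)\,
1\otimes y_{\rho(1)}\otimes\dots\otimes y_{\rho(2n)}.
\]
Let $\phi$ be a normalized cochain. Every term of $(B\phi)(c)$ has a $1$ in a
normalized slot, so $(B\phi)(c)=0$. In $(b\phi)(c)$ the first and last terms
cancel after summing over $\rho$. The other terms combine to put the
constants $[y_i,y_j]$ in normalized slots, so $(b\phi)(c)=0$. Thus evaluation
on $c$ is a $W$-valued map that kills all coboundaries. By \eqref{eq:ffs} and
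$\mathrm{vol}\,\Delta_{2n}=1/(2n)!$, it sends $\tau_w$ to $rw\ne0$. The last
assertion of the theorem follows by replacing $u$ with $-u$. \qed

\section{Characteristic classes}\label{sec:classes}

\subsection{Lie algebra cohomology and the Chern--Weil map}\label{sec:lie}
A Hochschild $m$-cochain $\phi$ defines an $m$-form on $\g$ by
\[
ev_1(\phi)(v_1,\dots,v_m)=\sum_{\rho\in S_m}\sgn(\rho)\,
\phi(1,v_{\rho(1)},\dots,v_{\rho(m)}).
\]
Let $\pr:\g\to\h$ be any $\h$-equivariant projection. Its curvature is the
$\h$-valued $2$-form $C(v,v')=[\pr\,v,\pr\,v']-\pr[v,v']$. Consider the
invariant power series on $\h$
\[
P(x+M)=\hat A(x)\tr e^M,\qquad
\hat A(x)={\det}^{1/2}\Big(\frac{x/2}{\sinh(x/2)}\Big).
\]
Here $M\in\glr$, and $x\in\spn$ acts on the linear polynomials by the
commutator. The coordinates of $C$ are commuting scalar forms, so $P(C)$ is
defined. By definition, $[\hat A\,Ch]_{2k}$ is the class of its component
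$P_k(C)$ of degree $2k$. This component is the cochain $\chi(P_k)$ of
\cite{W}, where the polarization of $P_k$ takes the value $k!P_k(x)$ on the
diagonal.

We will exponentiate perturbations $K=H+N$ of two kinds. Either $N$ is an
element of $\h$ with indeterminate coordinates, or $N$ is a sum of
$\E$-valued forms on $\g$ of positive degree and even total parity. All
formulas are read order by order in these coordinates, respectively degree by
degree. Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
e^K=\sum_{m\ge0}\la1,\underbrace{N,\dots,N}_{m}\ra ,
\end{equation}
and in the same way $e^{sK}$ takes values in $\M_s$. If $\p$ is the
derivative with respect to a parameter or to some $\lambda_i$, then
$\p e^K=\int_0^1e^{sK}(\p K)e^{(1-s)K}ds$. So by Lemma \ref{lem:trace}(b),
for every even central $z\in\E$,
\begin{equation}\label{eq:der}
\Tr(z\,\p e^K)=\Tr\big(z(\p K)e^K\big).
\end{equation}

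\subsection{The $\hat A$-genus}

\begin{lemma}\label{lem:mehler}
$\Tr e^{H+x+M}=\hat A(x)\tr e^M$ as power series in $x\in\spn$ and
$M\in\glr$.
\end{lemma}

\begin{proof}
Since $M$ commutes with $H+x$, we may assume $r=1$ and $M=0$. Let
$Sp_{2n}(\C)$ act on the $y_i$, and contragrediently on the $\lambda_i$ and
$\psi_i$. This preserves $H$ and $\Tr$, so both sides are invariant. The
conjugates of a Cartan subalgebra are dense, so it suffices to take
$x=\sum_jc_j(p_jq_j-\frac12)$.

Put $K=H+x$, $E(f)=\Tr(fe^K)$ and $Z=E(1)$. Fix $j$, and write
$p,q,c,\lambda$ for $p_j,q_j,c_j,\lambda_{2j-1}$. The element
$\tilde q=[K,q]=cq+\lambda$ satisfies $[K,\tilde q]=c\tilde q$, and hence
$e^K\tilde q=e^c\tilde qe^K$. The trace property yields
\[
E(\tilde qp)=\Tr(pe^K\tilde q)=e^cE(p\tilde q).
\]
As $[p,\tilde q]=c$, it follows that $E(p\tilde q)=\frac{c}{1-e^c}Z$. Next,
Lemma \ref{lem:trace}(a) and \eqref{eq:der} give
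\[
0=\Tr\p_\lambda(\lambda e^K)=Z+E(\lambda p).
\]
Using \eqref{eq:der} once more,
\[
c\,\p_cZ=E\Big(p\tilde q-\lambda p-\frac c2\Big)
=\Big(\frac{c}{1-e^c}+1-\frac c2\Big)Z
=\Big(1-\frac c2\coth\frac c2\Big)Z .
\]
The series $\hat A(x)=\prod_j\frac{c_j/2}{\sinh(c_j/2)}$ satisfies the same
equation for each $j$. Both series have constant term $1$, so they agree.
\end{proof}

\subsection{The proof of Theorem \ref{thm:index}}
Regard $A_t=(1-t)\pr+t\,\id:\g\to\g$ as a family of $\E$-valued $1$-forms on
$\g$, and let $\dot A=\id-\pr$. The superconnection
$D_t=d+\delta+[\Psi+A_t,\cdot\,]$ has curvature
\[
K_t=(d+\delta)(\Psi+A_t)+(\Psi+A_t)^2=H+[\Psi,A_t]+F_t ,
\]
where $F_t(v,v')=[A_tv,A_tv']-A_t[v,v']$. We have $D_tK_t=0$ and
$\p_tK_t=D_t\dot A$, and Lemma \ref{lem:trace} gives
$\Tr\circ D_t=d\circ\Tr$. Therefore $\Tr e^{K_t}$ is closed, and by
\eqref{eq:der}
\begin{equation}\label{eq:trans}
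\p_t\Tr e^{K_t}=\Tr\big((D_t\dot A)e^{K_t}\big)=d\beta_t,\qquad
\beta_t=\Tr(\dot Ae^{K_t}).
\end{equation}
In each degree these forms are polynomial in $t$. It remains to check that
they are relative cochains and to compute the two endpoints.

\emph{The forms are relative.} Let $a\in\h$. The map $A_t$ is
$\h$-equivariant and restricts to the identity on $\h$. So $i_aF_t=0$ and
$i_a\dot A=0$, and by \eqref{eq:ell}
\[
i_aK_t=-\nabla a=-\sum_i\ell_i(a)\,\p_{\lambda_i}K_t .
\]
Thus the odd derivation $i_a+\sum_i\ell_i(a)\p_{\lambda_i}$ kills $K_t$ and
$\dot A$. Hence it kills $e^{K_t}$ and $\dot Ae^{K_t}$. Since $\Tr$ vanishes
on $\lambda$-derivatives, $i_a\Tr e^{K_t}=0$ and $i_a\beta_t=0$. By
\eqref{eq:trans}, also $i_ad\beta_t=0$. So $\Tr e^{K_t}$ and $\beta_t$ belong
to the relative complex.

\emph{The endpoint $t=1$.} Here $F_1=0$, and $[\Psi,\id]$ is the $1$-form
$v\mapsto-\nabla v$, whose values are odd. Multiplying $2k$ such forms
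produces the Koszul sign $(-1)^{k(2k-1)}=(-1)^k$. By \eqref{eq:duhamel} and
Proposition \ref{prop:iota}, the component of $\Tr e^{K_1}$ of degree $2k$ is
\[
(-1)^kev_1(J_{2k})=(-1)^kev_1(\tau_{2k}).
\]

\emph{The endpoint $t=0$.} Here $F_0=C$. By \eqref{eq:ell},
$[\Psi,\pr]=\sum_i\nu_iy_i$, where the $1$-forms $\nu_i=-\ell_i\circ\pr$ have
even total parity and are central and nilpotent. So $K_0$ is obtained from
$H+C$ by the shift $\lambda_i\mapsto\lambda_i+\nu_i$. By Taylor's formula,
$e^{K_0}-e^{H+C}$ is a finite sum of $\lambda$-derivatives of $\M$-valued
forms. Lemmas \ref{lem:trace}(a) and \ref{lem:mehler} now give
\[
\Tr e^{K_0}=\Tr e^{H+C}=P(C).
\]

Integrating \eqref{eq:trans}, we obtain in the relative complex
\[
(-1)^kev_1(\tau_{2k})-P_k(C)=d\int_0^1(\beta_t)_{2k-1}\,dt ,
\]
where the subscript denotes the component of degree $2k-1$. This proves the
theorem. \qed

\appendix
\section{Standard definitions}\label{app:std}

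\subsection{Hochschild and cyclic cochains}
The space $C^m$ of normalized Hochschild cochains consists of the multilinear
forms $\phi(a_0,\dots,a_m)$ on $\WA^r_{2n}$ that vanish if $a_j=1$ for some
$j\ge1$. The operators $b$ (called $d$ in \cite{W}), $B$ and $\iota_a$ are
\begin{align*}
(b\phi)(a_0,\dots,a_m)&=\sum_{j=0}^{m-1}(-1)^j
\phi(a_0,\dots,a_ja_{j+1},\dots,a_m)\\
&\qquad+(-1)^m\phi(a_ma_0,a_1,\dots,a_{m-1}),\\
(B\phi)(a_0,\dots,a_m)&=\sum_{j=0}^m(-1)^{mj}
\phi(1,a_j,\dots,a_m,a_0,\dots,a_{j-1}),\\
(\iota_a\phi)(a_0,\dots,a_m)&=\sum_{j=0}^m(-1)^j
\phi(a_0,\dots,a_j,a,a_{j+1},\dots,a_m).
\end{align*}
The last formula is used without further signs for $\M$-valued cochains.

Let $u$ have degree $2$. The cyclic complex with coefficients in a
$\C[u]$-module $W$ is $C^\bullet[[u]]\otimes_{\C[u]}W$, with differential
$b\pm uB$. A power series of fixed total degree has finitely many terms, so
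we identify this space with $C^\bullet\otimes W$.

\subsection{Forms on a Lie algebra}
An $m$-form on $\g$ with values in a space $X$ is a linear map
$\Lambda^m\g\to X$. Forms are multiplied by the shuffle product. We write $d$
for the Chevalley--Eilenberg differential with trivial action on $X$, so that
$d\theta(v,v')=-\theta([v,v'])$ for a $1$-form $\theta$. We write $i_a$ for
the insertion of $a$ as the first argument. If $X$ is graded, we use the
Koszul sign rule with scalar forms written on the left. For example,
\[
(\theta\otimes x)(\theta'\otimes x')
=(-1)^{|x||\theta'|}\theta\theta'\otimes xx',\qquad
\delta(\theta\otimes x)=(-1)^{|\theta|}\theta\otimes\delta x,
\]
and $\Tr(\theta\otimes z)=\theta\Tr z$. The relative cohomology
$H^\bullet(\g,\h)$ is computed by the scalar forms $\theta$ with
$i_a\theta=i_ad\theta=0$ for all $a\in\h$. By Cartan's formula, these are the
$\h$-invariant forms that vanish when an argument lies in $\h$.

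\end{document}
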